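\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\CR}{\mathit{crit}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hCM}{\widehat{CM}}

\begin{document}

\title[Orbifold Morse complexes over the integers]{Orbifold Morse complexes over the integers and without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any Morse function and any metric on a closed orbifold, we construct a Morse complex which computes the integral homology of the quotient space and has the least possible number of generators at each critical point. The orientable critical points suffice as generators for all functions exactly when the quotient space is a homology manifold with boundary over the coefficient ring, as is always the case over $\QQ$. For a Morse-Smale function, the differential is then a count of flow lines with integer weights. This removes the transversality, self-indexing, orientability and effectiveness assumptions from a theorem of Cho and Hong, and determines the coefficient rings for which it holds.

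We also prove the conjecture of Bao and Liu on stable Morse functions. More generally, the weighted count over $\ZZ$ computes an intersection homology of the quotient space whenever the normal Morse index is constant on each stratum.
\end{abstract}
\maketitle

\section{Introduction}
Morse theory turns a function on a closed manifold into a finite chain complex. The critical points are its generators, the gradient flow lines determine its differential, and its homology is the integral homology of the manifold. Every Morse function can be used for this purpose, because a generic metric satisfies the Morse-Smale condition.

Orbifolds, which go back to Satake \cite{Sa}, carry Morse functions as well. Let $\bX$ be a closed orbifold with quotient space $X$. Morse inequalities for $\bX$ are due to Lerman-Tolman \cite{LT} and Hepworth \cite{H}, and a Morse complex was constructed by Cho and Hong \cite{CH}. Its generators are the \emph{orientable} critical points, those at which the local group preserves the orientation of the unstable manifold. A flow line $\gamma$ ending at $q$ has the weight $|G_q|/|G_\gamma|$. For a self-indexing Morse-Smale function on an effective oriented orbifold, they proved that the homology is $H_*(X;\RR)$, and they indicated how self-indexing might be avoided.

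Two features of the manifold case are lost here. A Morse function may have no Morse-Smale metric at all, and the theorem is false over $\ZZ$. (Chanda \cite{Ch} has found a similar dependence on choices in integral cylindrical contact homology.) Bao and Lawson \cite{BLa} overcame both difficulties for global quotients by restricting to \emph{stable} functions, for which the local groups act trivially on the unstable directions. Bao and Liu \cite{BLi} defined an integral complex for a stable function on any closed effective orbifold, and conjectured that its homology is $H_*(X;\ZZ)$.

In this paper we treat all Morse functions and all metrics on all closed orbifolds, with coefficients in any principal ideal domain $R$. Our main result, Theorem \ref{thm:main}, gives a complex with homology $H_*(X;R)$. Each critical point contributes the smallest free complex having its local homology, and the differential between different critical points is a weighted count of broken trajectories of an auxiliary perturbation. Three points deserve attention.

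The first is the choice of weights. Let $K_q\subset G_q$ be the kernel of the action on the unstable manifold of $q$. For a Morse-Smale function, the integral differential between orientable critical points is
\begin{equation}\label{eq:intro}
\partial p=\sum_{q}\ \sum_{\gamma:p\to q}\epsilon(\gamma)\,[G_q:G_\gamma K_q]\ q .
\end{equation}
Over $\QQ$ this is the differential of \cite{CH} in a rescaled basis. For a stable function all weights are $1$, and we obtain the conjecture of Bao and Liu (Corollary \ref{cor:BL}).

Secondly, one can say exactly when no further generators are needed. The orientable critical points suffice for every Morse function if and only if $X$ is an $R$-homology manifold with boundary. This holds if and only if the natural map from the complex \eqref{eq:intro} to the singular complex of $X$ is a quasi-isomorphism over $R$ for every Morse-Smale function (Theorem \ref{thm:iff}). The condition is satisfied when the orders of the local groups are invertible in $R$. It is satisfied over $\ZZ$ by orientable $3$-orbifolds and by symmetric products of surfaces.

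Finally, the complex \eqref{eq:intro} has a topological meaning beyond this case. If the Morse index in the directions normal to the strata is constant on each stratum, then its homology is the integral intersection homology of $X$, with the normal coindex as perversity (Theorem \ref{thm:IH}). This identifies the homology for every Morse-Smale function on an orbifold with isolated singularities.

Several of our tools come from earlier work. Stabilization of critical points is due to Mayer \cite{Ma}, and its use for transversality to \cite{BLa,BLi}. Filtrations by invariant open sets are standard for manifolds (see \cite{AM}). The existence of some differential on the sum of the local homology groups over a field, and its uniqueness up to filtered isomorphism, belong to the theory of connection matrices \cite{Fra,HMS}. Our algebraic reduction is the one used in that theory \cite{HMS,TYP}. For a single reflection, complexes counting broken trajectories were found by Kronheimer-Mrowka \cite[Section 2.4]{KM} and Bao-Lawson-Liu \cite{BLL}. Their formulae involve only the unperturbed function, and we do not obtain a formula of that kind for general local groups. Morse complexes for intersection homology in other singular settings appear in \cite{Lu,BLT}.

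The paper is arranged as follows. Section \ref{sec:local} studies the local homology of a critical point, and Section \ref{sec:flow} collects properties of the flow which need no transversality. Section \ref{sec:MS} treats Morse-Smale functions. In Section \ref{sec:trans} we recall stabilization and prove a transversality lemma. The main theorem is proved in Section \ref{sec:general}, and the comparison with intersection homology is made in Section \ref{sec:IH}.

\section{Local homology of critical points}\label{sec:local}
Let $\bX$ be a compact smooth $n$-dimensional orbifold without boundary, with a Riemannian metric and a Morse function $f$. It need not be orientable, and its local groups $G_x$ may contain reflections. Dividing each local group by the kernel of its action changes none of the complexes or conditions below, so we take $\bX$ to be effective in the proofs. The ring $R$ is a principal ideal domain, and coefficients are in $\ZZ$ unless indicated.

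Write $\xi=-\nabla f$, and let $\Phi_t$ be its flow on $X$. Near each point, $\Phi_t$ lifts to an equivariant diffeomorphism between charts. The \emph{strata} of $X$ are the connected components of the level sets of $x\mapsto|G_x|$, and the flow preserves each of them. In a linear chart centered at $x$, the stratum of $x$ is the fixed subspace of $G_x$.

\subsection{Types of critical points}
For $p\in\CR(f)$, denote by $\mu(p)$ the index and by $W^+(p)$ and $W^-(p)$ the stable and unstable sets. The Hessian splits the tangent space into $G_p$-representations $V_p^-\oplus V_p^+$, with $\dim V_p^-=\mu(p)$.

The local unstable and stable manifolds are graphs of equivariant maps. Straightening them, we get arbitrarily small charts
$$\pi:B^-\times B^+\to Y_p=(B^-\times B^+)/G_p\subset X,$$
where $B^\pm\subset V_p^\pm$ are round open balls, such that $\pi(B^-\times0)\subset W^-(p)$ and
$$Y_p\cap W^+(p)=\pi(0\times B^+).$$
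The equality holds because a flow line which starts close to $p$ and leaves a fixed neighborhood of $p$ falls below the level $f(p)$. For small balls, $Y_p\cap W^+(p)$ is forward invariant. Put $Y_p^\circ=Y_p\setminus W^+(p)$. Fix an oriented closed round disc $D_p\subset B^-$ about the origin, with boundary $S_p$. The flow lines leaving $p$ correspond to the points of $S_p/G_p$.

\begin{definition}
Let $K_p$ be the kernel of the action of $G_p$ on $V_p^-$. The point $p$ is \emph{orientable} \cite{CH} if this action preserves orientation, and \emph{stable} \cite{BLa} if $K_p=G_p$. Its \emph{local homology} is
$$\cH_*(p;R)=H_*(Y_p,Y_p^\circ;R)=H_*(D_p/G_p,S_p/G_p;R).$$
We call $p$ \emph{$R$-pure} if $\cH_i(p;R)=0$ for $i<\mu(p)$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $k=\mu(p)$.
\begin{enumerate}
\item The group $\cH_i(p)$ vanishes for $i>k$. For $i<k$ it is finite and is annihilated by $[G_p:K_p]$.
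\item If $p$ is non-orientable, then $\cH_k(p)=0$. If $p$ is orientable, then $\cH_k(p)$ is infinite cyclic, with a generator $e_p$ such that $\pi_*[D_p]=[G_p:K_p]\,e_p$.
\item If $p$ is $R$-pure, then $\cH_k(p;R)=\cH_k(p)\otimes R$. If $[G_p:K_p]$ is invertible in $R$, and in particular if $p$ is stable, then $p$ is $R$-pure.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma=G_p/K_p$, and take a regular $\Gamma$-triangulation of $D_p$, so that the quotient is a simplicial complex of dimension $k$. The transfer followed by $\pi_*$ is multiplication by $|\Gamma|$, and $\cH_*(p;\QQ)=H_*(D_p,S_p;\QQ)^\Gamma$ \cite[III.2]{Br}. This gives (1) and the rank of the free group $\cH_k(p)$.

The group $\Gamma$ permutes the $k$-simplices freely. If it preserves orientation, the fundamental cycle of $D_p$ is therefore sent to $|\Gamma|$ times a cycle with coefficients $\pm1$, and this cycle is a generator. This proves (2).

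Part (3) follows from the universal coefficient theorem, since a finite abelian group $A$ with $A\otimes R=0$ also has $\mathrm{Tor}(A,R)=0$.
\end{proof}

\subsection{Homology manifolds}
\begin{definition}
The space $X$ is an \emph{$R$-homology manifold with boundary} if $H_i(X,X\setminus x;R)=0$ for all $x\in X$ and $i<n$.
\end{definition}
Lemma \ref{lem:local}, applied to a local maximum at $x$, shows that $H_n(X,X\setminus x;R)$ is then $R$ or $0$. It also shows that the condition holds if all $|G_x|$ are invertible in $R$. The condition concerns only local maxima, but it controls critical points of every index.

\begin{lemma}\label{lem:pure}
Suppose that every $z\in0\times B^+$ satisfies
$$H_i(X,X\setminus\pi(z);R)=0\quad\text{for } i<\mu(p)+\dim(V_p^+)^{G_z}.$$
Then $p$ is $R$-pure. In particular, if $X$ is an $R$-homology manifold with boundary, then all critical points are $R$-pure.
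\end{lemma}
\begin{proof}
Triangulate $Y=Y_p$ so that $Z=\pi(0\times B^+)$ is a subcomplex and each open simplex lies in one stratum. Let $Z^j$ be the $j$-skeleton of $Z$. In $Y\setminus Z^{j-1}$, the open $j$-simplices $\sigma$ of $Z$ have disjoint neighborhoods $\sigma\times c\Lambda_\sigma$, where $c\Lambda_\sigma$ is the open cone on the link, with vertex $v$. These products are compatible with the strata. Choose $z_\sigma$ over a point of $\sigma$. By excision and suspension,
\begin{align*}
H_i(Y\setminus Z^{j-1},Y\setminus Z^j;R)&\cong\bigoplus_\sigma H_i(c\Lambda_\sigma,c\Lambda_\sigma\setminus v;R)\\
&\cong\bigoplus_\sigma H_{i+j}(X,X\setminus\pi(z_\sigma);R).
\end{align*}
Since $\sigma$ lies in the intersection of $Z$ with a stratum, $j\le\dim(V_p^+)^{G_{z_\sigma}}$. Hence these groups vanish for $i<\mu(p)$. The exact sequences of triples give the same for $H_i(Y,Y\setminus Z;R)$.

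The last assertion follows from $\mu(p)+\dim V_p^+=n$.
\end{proof}

\section{Some properties of the gradient flow}\label{sec:flow}
No transversality is assumed in this section. Write $q\prec p$ if $q\neq p$ and there is a possibly broken trajectory from $p$ to $q$. This is a partial order on $\CR(f)$. A subset $I$ is a \emph{lower set} if $q\prec p\in I$ implies $q\in I$. For a lower set we put
$$O_I=\bigcup_{p\in I}W^+(p).$$
We write $O_{\preceq p}$ and $O_{\prec p}$ when $I=\{q\preceq p\}$ and $I=\{q\prec p\}$. For $I=\CR(f)$ we have $O_I=X$.

\begin{lemma}\label{lem:order}
The critical points have neighborhoods $U_p$ with disjoint closures such that a flow line can meet $U_p$ and later $U_q$ only if $q\preceq p$. Consequently each $O_I$ is open.
\end{lemma}
\begin{proof}
Suppose that $q\ne p$ and that there are flow segments from $x_j$ to $y_j$, with $x_j\to p$ and $y_j\to q$. It suffices to show that $q\prec p$, which we do by induction on the critical value $f(p)$.

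Let $z_j$ be the first point of the segment on the boundary of a small closed neighborhood of $p$. We may assume that $z_j\to z$. The time from $x_j$ to $z_j$ tends to infinity, so the backward orbit of $z$ stays in this neighborhood, and $z\in W^-(p)$. Thus $z\in W^+(r)$ for some $r\prec p$. Since $z$ is not critical, the time from $z_j$ to $y_j$ also tends to infinity, and the segments contain points converging to $r$. Either $r=q$, or $q\prec r$ by induction.

If $x\in W^+(p)$, then all points near $x$ flow into $U_p$ and so lie in $O_{\preceq p}$. This proves openness.
\end{proof}

From now on we take $Y_p\subset U_p$, so that $Y_p^\circ\subset O_{\prec p}$.

\begin{lemma}\label{lem:filt}
The following hold with any coefficients.
\begin{enumerate}
\item If $N\subset X$ is open and forward invariant, its inclusion in $\bigcup_{t\ge0}\Phi_{-t}(N)$ induces an isomorphism on homology.
\item If $J\subset I$ are lower sets and the elements of $I\setminus J$ are pairwise incomparable, the inclusions induce an isomorphism
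$$\bigoplus_{p\in I\setminus J}\cH_*(p)\cong H_*(O_I,O_J).$$
\end{enumerate}
\end{lemma}
\begin{proof}
The flow carries any given chain in the union into $N$ in finite time, and it keeps chains of $N$ in $N$. Applying this to cycles and to bounding chains gives (1).

For (2), the set $N=O_J\cup\bigcup_{p\in I\setminus J}Y_p$ is open and forward invariant, and $\bigcup_t\Phi_{-t}(N)=O_I$. Hence $H_*(O_I,O_J)=H_*(N,O_J)$. Since $Y_p\cap O_J=Y_p^\circ$, the result follows by excision.
\end{proof}

The next lemma will allow us to compare $\xi$ with its perturbations.

\begin{lemma}\label{lem:lyap}
For each lower set $I$ there is a smooth function $\lambda_I$ on $\bX$ which is $0$ on $I$, is $1$ on $\CR(f)\setminus I$, and satisfies $\xi\lambda_I<0$ on $\lambda_I^{-1}(1/2)$.
\end{lemma}
\begin{proof}
Choose a smooth $\chi:\bX\to[0,1]$ which is $0$ on $U_p$ for $p\in I$ and $1$ on $U_p$ for $p\notin I$. Outside $\bigcup U_p$ the function $\xi f$ is bounded away from zero, so the total time which a flow line spends there is uniformly bounded. By Lemma \ref{lem:order}, for each $x$ there is $s\in[-\infty,\infty]$ such that $t\mapsto\chi(\Phi_tx)$ agrees with the characteristic function of $(-\infty,s)$ outside a set of uniformly bounded measure.

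Fix an even, smooth, compactly supported $\beta\ge0$ with $\int\beta=1$ and $\beta(0)>0$, and set
$$\lambda_I(x)=\frac1T\int_\RR\beta(t/T)\,\chi(\Phi_tx)\,dt .$$
This function has the required values at the critical points. As $T\to\infty$ we have, uniformly in $x$,
\begin{align*}
\lambda_I(x)&=\int_{-\infty}^{s/T}\beta+O(1/T),\\
T\,\xi\lambda_I(x)&=-\frac1T\int_\RR\beta'(t/T)\,\chi(\Phi_tx)\,dt=-\beta(s/T)+O(1/T).
\end{align*}
For large $T$, the equality $\lambda_I(x)=1/2$ forces $s/T$ to be close to $0$, and then $\xi\lambda_I(x)<0$.
\end{proof}

\section{Morse-Smale-Witten complexes over the integers}\label{sec:MS}
\subsection{Weights of flow lines}
Let $p$ and $q$ be orientable, with $\mu(p)=\mu(q)+1$. Let $\gamma$ be a flow line from $p$ to $q$ which is \emph{transverse}, meaning that $W^-(p)$ and $W^+(q)$ meet transversally along it in charts. Choose $s\in S_p$ over $\gamma$, and let $G_\gamma\subset G_p$ be its stabilizer.

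For large $T$, the map $\Phi_T$ lifts near $s$ to an open embedding into the chart at $q$. The lift is equivariant for an injection $G_\gamma\to G_q$, which is unique up to conjugacy. By transversality, its derivative followed by the projection to $V_q^-$ gives a $G_\gamma$-equivariant isomorphism
\begin{equation}\label{eq:iso}
T_sS_p\longrightarrow V_q^- .
\end{equation}
Let $\epsilon(\gamma)=\pm1$ be its sign, where $S_p$ is oriented as a boundary. Since $p$ and $q$ are orientable, the sign does not depend on the lifts. If all flow lines from $p$ to $q$ are transverse, we set
\begin{equation}\label{eq:n}
n(p,q)=\sum_{\gamma:p\to q}\epsilon(\gamma)\,[G_q:G_\gamma K_q].
\end{equation}

\begin{lemma}\label{lem:weight}
Suppose that all flow lines from $p$ to $q$ are transverse. Let $J$ be a lower set which contains all $r\prec p$ but not $p$, and in which $q$ is maximal. Then the sum \eqref{eq:n} is finite, and for $k=\mu(p)$ the connecting homomorphism
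$$H_k(O_{J\cup\{p\}},O_J)\longrightarrow H_{k-1}(O_J,O_{J\setminus\{q\}})$$
sends $e_p$ to $n(p,q)\,e_q$.
\end{lemma}
\begin{proof}
We have $\pi(S_p)\subset O_J$, and $W^+(q)$ is closed in $O_J$. So $F=S_p\cap\pi^{-1}(W^+(q))$ is compact. It is discrete by \eqref{eq:iso}, and hence finite. Each $\gamma$ accounts for $[G_p:G_\gamma]$ points of $F$.

The connecting homomorphism sends $\pi_*[D_p]$ to $\pi_*[S_p]$. The latter class comes from $H_{k-1}(S_p,S_p\setminus F)$, so it is the sum of the classes of small discs about the points $s\in F$. Applying $\Phi_T$ does not change these classes. Afterwards the disc about $s$ lifts to a disc in the chart at $q$ which meets $0\times B^+$ once, transversally and with sign $\epsilon(\gamma)$. Its class is therefore $\epsilon(\gamma)\pi_*[D_q]$. By Lemma \ref{lem:local}(2), the image of $e_p$ is
\begin{equation}\label{eq:coef}
\sum_\gamma\epsilon(\gamma)\frac{[G_p:G_\gamma]\,[G_q:K_q]}{[G_p:K_p]}\,e_q
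=\sum_\gamma\epsilon(\gamma)\frac{|K_p|\,|G_q|}{|G_\gamma|\,|K_q|}\,e_q .
\end{equation}

Now $K_p\subset G_\gamma$, and \eqref{eq:iso} shows that $V_p^-\cong\RR\oplus V_q^-$ as $G_\gamma$-representations. Thus $K_p=G_\gamma\cap K_q$, and $|G_\gamma K_q|=|G_\gamma||K_q|/|K_p|$. So \eqref{eq:coef} equals $n(p,q)e_q$.
\end{proof}

\subsection{Comparison with the singular homology}
\begin{assumption}\label{ass:MS}
For the rest of this section, $f$ is Morse-Smale for the given metric. That is, all unstable and stable sets meet transversally in charts.
\end{assumption}
Then $q\prec p$ implies $\mu(q)<\mu(p)$. Let $CM_k(\bX,f)$ be the free abelian group on the orientable critical points of index $k$, and define
$$\partial p=\sum_q n(p,q)\,q,$$
where $q$ runs over the orientable critical points of index $\mu(p)-1$. For a lower set $I$, let $CM_*(I)$ be the span of the generators in $I$. We denote singular chains by $C_*$.

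\begin{theorem}\label{thm:MS}
Under Assumption \ref{ass:MS}, the following hold.
\begin{enumerate}
\item $\partial^2=0$.
\item There is a chain map $\kappa:CM_*(\bX,f)\to C_*(X)$ such that $\kappa(p)$ is a relative cycle of $(O_{\preceq p},O_{\prec p})$ representing $e_p$. It is unique up to chain homotopy.
\item If all critical points are $R$-pure, then $\kappa:CM_*(I)\otimes R\to C_*(O_I;R)$ is a quasi-isomorphism for every lower set $I$.
\item If exactly one critical point is not $R$-pure, then $\kappa:CM_*(\bX,f)\otimes R\to C_*(X;R)$ is not a quasi-isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $X_k=O_{\{\mu\le k\}}$. Lemmas \ref{lem:local} and \ref{lem:filt} identify $CM_k(\bX,f)$ with $H_k(X_k,X_{k-1})$ by $p\mapsto e_p$. By Lemma \ref{lem:weight}, $\partial$ becomes the connecting homomorphism of the triple $(X_k,X_{k-1},X_{k-2})$. Hence $\partial^2=0$.

(2) Lemmas \ref{lem:local} and \ref{lem:filt} also show that
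\begin{equation}\label{eq:dim}
H_i(O_I)=0\quad\text{if all points of $I$ have index less than $i$}.
\end{equation}
Suppose that $\kappa$ has been defined in degrees less than $k=\mu(p)$. Choose a relative cycle $c$ of $(O_{\preceq p},O_{\prec p})$ representing $e_p$. Then $\partial c-\kappa(\partial p)$ is a cycle of $O_{\prec p}$. By Lemma \ref{lem:weight}, its class in
$$H_{k-1}(O_{\prec p},O_{\prec p}\cap X_{k-2})=\bigoplus_{q\prec p,\ \mu(q)=k-1}\cH_{k-1}(q)$$
is zero. By \eqref{eq:dim}, the group $H_{k-1}(O_{\prec p})$ injects into this one. So $\partial c-\kappa(\partial p)=\partial b$ for a chain $b$ in $O_{\prec p}$, and we put $\kappa(p)=c-b$.

Given a second such map $\kappa'$, we construct a homotopy $\eta$ with $\eta(p)\in C_{k+1}(O_{\preceq p})$ by the same induction. The cycle $\kappa(p)-\kappa'(p)-\eta(\partial p)$ is zero in $H_k(O_{\preceq p},O_{\prec p})$. By \eqref{eq:dim} it bounds a chain $\eta(p)$ in $O_{\preceq p}$.

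(3), (4) Build $I$ through lower sets by adding one point at a time. This filters the mapping cone of $\kappa\otimes R$. When $p$ is added to $J$, the corresponding quotient is the cone of a map to $C_*(O_{J\cup\{p\}},O_J;R)$. If $p$ is orientable, the source is $R\,p$ and $p$ is sent to a representative of $e_p$. Otherwise the source is $0$. By Lemmas \ref{lem:local} and \ref{lem:filt}, this cone is acyclic if and only if $p$ is $R$-pure. A finitely filtered complex is acyclic if all its quotients are, and it is not acyclic if exactly one of them is not.
\end{proof}

If $f$ is \emph{stable}, meaning that all its critical points are, then every critical point is orientable and $\ZZ$-pure, and all weights in \eqref{eq:n} equal $1$. In this case $CM_*(\bX,f)$ is the coinvariant complex of \cite[Section 4]{BLi}, and Theorem \ref{thm:MS}(3) proves the conjecture made there.

\begin{corollary}\label{cor:BL}
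The coinvariant Morse homology of a closed orbifold is isomorphic to $H_*(X;\ZZ)$.
\end{corollary}

\begin{remark}\label{rem:CH}
By \eqref{eq:coef}, the weight of $\gamma$ in the rational basis $\{p/|K_p|\}$ is $|G_q|/|G_\gamma|$. Up to sign conventions, $CM_*(\bX,f)\otimes\RR$ is therefore the complex of \cite{CH}.
\end{remark}

\section{Equivariant transversality and stable critical points}\label{sec:trans}
The first lemma of this section is due to Mayer \cite{Ma}, and we recall the construction of \cite{BLa}. The second is proved for stable functions in \cite{BLa,BLi}; we need to allow local maxima as well. We use the equivariant Morse lemma and the density of Morse functions among smooth functions on a closed orbifold \cite{Wa,H}.

\begin{lemma}\label{lem:stab}
Let $U$ be a neighborhood of $p\in\CR(f)$ which contains no other critical point. There is a Morse function $f'$ which equals $f$ outside a compact subset of $U$ and whose critical points in $U$ are stable.
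\end{lemma}
\begin{proof}
We use induction on $n$, and may assume that $\mu(p)>0$. In a Morse chart, $f=f(p)-|u|^2+|v|^2$ with $(u,v)\in V_p^-\oplus V_p^+$. By induction, the unit sphere of $V_p^-$ carries a $G_p$-invariant stable Morse function $\theta$.

Choose a smooth function $\psi(r)$ which is $r^2$ plus a constant near $0$ and is $-r^2$ for large $r$, and whose only positive critical point is a nondegenerate maximum $r_0$. Let $\chi$ have compact support in $(0,\infty)$ and be $1$ near $r_0$. For small $\tau>0$, the critical points of
$$F(u)=\psi(|u|)+\tau\chi(|u|)\,\theta(u/|u|)$$
are the minimum $0$ and the points $r_0y$ with $y\in\CR(\theta)$. They are nondegenerate. The negative space at $r_0y$ is the sum of the radial line and the negative space of $\theta$ at $y$, so they are stable.

The function $b(u)=F(u)+|u|^2$ has compact support. Let $\beta(v)$ be a radial cutoff with small support which is $1$ near $0$, and put
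$$f'=f+\varepsilon^2\beta(v)\,b(u/\varepsilon).$$
For small $\varepsilon$, the derivative of $f'$ in $v$ vanishes only at $v=0$. Near $v=0$ we have $f'=f(p)+\varepsilon^2F(u/\varepsilon)+|v|^2$. Hence $f'$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:smale}
If each critical point of $f$ is stable or is a local maximum, then every metric is a $C^\infty$ limit of metrics for which $f$ is Morse-Smale.
\end{lemma}
\begin{proof}
We follow the classical argument (compare \cite[\S4]{Mi}) and treat the critical values $c$ from the top down. At each step, $\xi$ is changed only slightly above the level $c$. This does not affect the flow lines ending at higher critical points. No flow line ends at a local maximum, so consider a stable point $q$ on the level $c$.

Since $G_q$ acts trivially on $V_q^-$, the projection to the first factor of the chart descends to a submersion $u:Y_q\to V_q^-$, with $u^{-1}(0)=Y_q\cap W^+(q)$. Let $\Sigma=f^{-1}(c+\varepsilon)$, with $\varepsilon$ small. Then $\Sigma\cap W^+(q)$ is a compact subset of $Y_q$, and $u|_\Sigma$ is a submersion on a neighborhood $A$ of it. By Sard's theorem in the chart, there are arbitrarily small $a\in V_q^-$ which are regular values of $u$ on $W^-(p)\cap A$ for every $p$.

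Lift the constant vector field $-a$ to $A$ orthogonally to the fibers of $u$, and cut it off away from $\Sigma\cap W^+(q)$. This gives a vector field $\zeta$ on the orbifold $\Sigma$, which we transport to the nearby levels along the flow lines. Set
$$\xi'=\xi+|\xi f|\,\beta(f)\,\zeta,$$
where $\beta$ is supported in $(c+\varepsilon/2,c+\varepsilon)$ and has integral $1$. The passage through this layer is changed by the time one map of $\zeta$. For small $a$, the new stable set of $q$ therefore meets $\Sigma$ in the copy $\{u=a\}$ of $\Sigma\cap W^+(q)$. The sets $W^-(p)\cap\Sigma$ are unchanged, so all flow lines ending at $q$ are now transverse. Different points on the level $c$ are treated simultaneously, with disjoint supports.

Finally, $\xi'$ is the negative gradient of $f$ for the metric which is unchanged on $\ker df$, makes $\xi'$ orthogonal to $\ker df$, and has $|\xi'|^2=-\xi'f$. This metric agrees with the old one where $\xi'=\xi$, and converges to it as $a\to0$.
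\end{proof}

\section{Morse complexes of general Morse functions}\label{sec:general}
We now let $f$ and the metric be arbitrary. We first describe the generators.

By the Smith normal form, a finitely generated free complex over $R$ is a direct sum of copies of $R$ and of two-term complexes $R\xrightarrow{\,d\,}R$, where in each degree the nonzero elements $d$ form a divisibility chain. The summands in which $d$ is a unit are contractible. The sum of the others is determined up to isomorphism by the homology, and we call it the \emph{minimal complex} with this homology. Its rank in degree $i$ is $b_i+t_i+t_{i-1}$, where $b_i$ is the rank of $H_i$ and $t_i$ is the least number of generators of its torsion submodule.

Let $L_*(p)$ be the minimal complex with homology $\cH_*(p;R)$. If $p$ is $R$-pure and non-orientable, then $L_*(p)=0$. If $p$ is $R$-pure and orientable, then $L_*(p)$ has one generator, in degree $\mu(p)$, which we denote by $p$. Put
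$$\hCM_*(\bX,f;R)=\bigoplus_{p\in\CR(f)}L_*(p),\qquad \hCM_*(I)=\bigoplus_{p\in I}L_*(p).$$

\begin{theorem}\label{thm:main}
Let $f$ be any Morse function on a closed orbifold with any metric. The count \eqref{eq:hpl} below defines a differential $\partial$ on $\hCM_*(\bX,f;R)$ with the following properties.
\begin{enumerate}
\item On $L_*(p)$, it is the sum of the differential of $L_*(p)$ and a map to $\bigoplus_{q\prec p}L_*(q)$.
\item There is a chain map $\hat\kappa:\hCM_*(\bX,f;R)\to C_*(X;R)$ which restricts to a quasi-isomorphism $\hCM_*(I)\to C_*(O_I;R)$ for every lower set $I$. In particular,
$$H_*\big(\hCM(\bX,f;R),\partial\big)\cong H_*(X;R).$$
\item Properties (1) and (2) determine the complex up to a chain homotopy equivalence preserving all $\hCM_*(I)$. If all critical points are $R$-pure, they determine it up to an isomorphism preserving all $\hCM_*(I)$.
\item Let $p$ and $q$ be orientable and $R$-pure, with $\mu(p)=\mu(q)+1$. If every trajectory from $p$ to $q$ is unbroken and transverse, then the coefficient of $q$ in $\partial p$ is $n(p,q)$. In particular, if $f$ is Morse-Smale and all critical points are $R$-pure, then the complex is $CM_*(\bX,f)\otimes R$.
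\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a perturbation which respects the order.}
Take the functions $\lambda_J$ of Lemma \ref{lem:lyap}. Shrink each $U_p$ so that $|\lambda_J-\lambda_J(p)|<1/4$ on $U_p$ for all lower sets $J$. By Lemma \ref{lem:stab}, change $f$ inside $\bigcup U_p$ to a stable Morse function $f'$. By Lemma \ref{lem:smale}, choose a metric for which $f'$ is Morse-Smale. We take it so close to the given metric that the negative gradient $\xi'$ of $f'$ satisfies $\xi'\lambda_J<0$ on $\lambda_J^{-1}(1/2)$ for all $J$.

For a lower set $I$, put
$$N_I=\bigcap_{J\supset I}\{\lambda_J<1/2\},\qquad I'=\CR(f')\cap\bigcup_{p\in I}U_p .$$
The open sets $N_I$ increase with $I$ and are forward invariant under both $\xi$ and $\xi'$. The set $N_I$ contains $U_p$ for $p\in I$, and its closure misses $U_p$ for $p\notin I$. Hence $I'$ is a lower set for $\xi'$. The points which flow into $N_I$ under $\xi$ form the set $O_I$, and those which do so under $\xi'$ form the corresponding set $O'_{I'}$.

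Let $E=CM_*(\bX,f')\otimes R$. Let $E(p)$ be the span of the critical points in $U_p$, and let $E(I)=\bigoplus_{p\in I}E(p)$. Theorem \ref{thm:MS}(3) for $f'$ and Lemma \ref{lem:filt}(1) give quasi-isomorphisms
\begin{equation}\label{eq:zig}
E(I)\longrightarrow C_*(O'_{I'};R)\longleftarrow C_*(N_I;R)\longrightarrow C_*(O_I;R),
\end{equation}
which commute with inclusions of lower sets.

\emph{Step 2: the differential.}
Each $E(I)$ is a subcomplex. So the differential of $E$ is $d+\delta$, where $d$ preserves each $E(p)$ and $\delta$ maps $E(p)$ to $\bigoplus_{q\prec p}E(q)$. By \eqref{eq:zig} and Lemma \ref{lem:filt}(2), the complex $(E(p),d)$ has homology $\cH_*(p;R)$. It is therefore the direct sum of $L_*(p)$ and a contractible complex.

Let $\iota$ and $\rho$ be the inclusion of and the projection to the summands $L_*(p)$. Let $h$ be zero on these summands, and let it invert $d$ on each contractible two-term summand. Then
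$$\rho\iota=1,\qquad 1-\iota\rho=dh+hd,\qquad h\iota=0,\quad\rho h=0,\quad h^2=0 .$$
Moreover $h\delta$ is nilpotent, since it lowers the order. Under these hypotheses the homological perturbation lemma \cite{Bro,Gu} states that
\begin{equation}\label{eq:hpl}
\partial=d+\sum_{m\ge0}(-1)^m\rho\,\delta\,(h\delta)^m\iota
\end{equation}
is a differential on $\bigoplus_p L_*(p)$, and that $\sum_{m\ge0}(-1)^m(h\delta)^m\iota$ is a chain homotopy equivalence from this complex to $(E,d+\delta)$.

The $m$-th term of \eqref{eq:hpl} counts sequences of $m+1$ rigid flow lines of $\xi'$ which run through
$$U_p\to U_{r_1}\to\cdots\to U_{r_m}\to U_q,\qquad p\succ r_1\succ\cdots\succ r_m\succ q .$$
The weight of a sequence is the product of $(-1)^m$, the signs of the lines, and the local matrix entries of $\iota$, $h$ and $\rho$. Property (1) is clear.

\emph{Step 3: comparison and uniqueness.}
The perturbation lemma applies to each $E(I)$ with the same formulae. Together with \eqref{eq:zig}, it joins $I\mapsto\hCM_*(I)$ to $I\mapsto C_*(O_I;R)$ by a chain of quasi-isomorphisms. These are maps of complexes in the abelian category of functors from the poset of lower sets to $R$-modules.

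The functor which is $R$ when $p\in I$ and $0$ otherwise is projective, since it represents evaluation at $\{q\preceq p\}$. Thus $I\mapsto\hCM_*(I)$ is a bounded complex of projectives. Morphisms from such a complex in the derived category are homotopy classes of chain maps \cite[10.4.7]{We}. This gives $\hat\kappa$ and proves (2).

It also shows that two complexes satisfying (1) and (2) are homotopy equivalent as complexes of functors. Such an equivalence is triangular with respect to $\preceq$, and it induces a homotopy equivalence on each $L_*(p)$. If all points are $R$-pure, the complexes $L_*(p)$ have zero differential, and so the equivalence is an isomorphism. This proves (3).

\emph{Step 4: transverse flow lines.}
For each orientable $R$-pure point $p$, the map $\hat\kappa$ identifies $L_*(p)$ with $\cH_{\mu(p)}(p;R)$. We normalize the generator $p$ to correspond to $e_p$.

Let $p$ and $q$ be as in (4). If $q\not\prec p$, both coefficients vanish. Otherwise $q$ is maximal in $J=\{r\prec p\}$, because there is no broken trajectory from $p$ to $q$. The coefficient of $q$ in $\partial p$ is the connecting homomorphism of the triple
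$$\big(\hCM(J\cup\{p\}),\ \hCM(J),\ \hCM(J\setminus\{q\})\big).$$
By (2) and Lemma \ref{lem:weight}, it equals $n(p,q)$.
\end{proof}

\begin{remark}
The number of generators cannot be reduced. Suppose that a finitely generated free complex $\bigoplus_pA_*(p)$ has subcomplexes $\bigoplus_{p\in I}A_*(p)$ satisfying (2). Then the subquotient $A_*(p)$ has homology $\cH_*(p;R)$, so it contains $L_*(p)$ as a direct summand.
\end{remark}

\begin{example}
The terms with $m>0$ in \eqref{eq:hpl} are needed. Let $\bX$ be the quotient of $S^2$ by a reflection, so that $X$ is a disc. There is a Morse function with one interior critical point, a maximum $x$, and with four critical points $s,q,r,p$ in cyclic order on the mirror. Here $s$ is a minimum, $q$ is a saddle descending along the mirror, $r$ is a saddle descending normally to it, and $p$ is a maximum. The arc from $q$ to $r$ is a flow line for every metric, so $f$ is never Morse-Smale.

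All five points are $\ZZ$-pure, and the generators are $x,q,s$. Counting only unbroken lines would give $\partial x=\pm q$ and $\partial q=\pm s$, which is not a complex. Stabilization replaces $r$ by a saddle $a$ and a minimum $b$. With suitable orientations we have $da=b$, $\delta a=-s$ and $\delta q=b-s$. Hence $h(b)=a$, and \eqref{eq:hpl} gives $\partial q=-s+s=0$, as it should. The second term comes from the broken trajectory $q\to r\to s$, as in \cite{KM,BLL}.
\end{example}

We can now determine when the orientable critical points suffice.

\begin{theorem}\label{thm:iff}
For a closed orbifold $\bX$, the following are equivalent.
\begin{enumerate}
\item $X$ is an $R$-homology manifold with boundary.
\item For every Morse function, each orientable critical point $p$ contributes a single generator of degree $\mu(p)$ to $\hCM_*(\bX,f;R)$, and the other critical points contribute none.
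\item For every Morse function and every metric satisfying the Morse-Smale condition, $\kappa:CM_*(\bX,f)\otimes R\to C_*(X;R)$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (2) says that all critical points of all Morse functions are $R$-pure. So (1) implies (2) by Lemma \ref{lem:pure}, and (2) implies (3) by Theorem \ref{thm:MS}(3).

Suppose that (1) fails at $x$. Take a smooth function which equals $-|v|^2$ in a linear chart centered at $x$, and approximate it by a Morse function. In the chart, the approximation has a unique critical point $p$ near the origin, a local maximum. By uniqueness it is fixed by $G_x$. Hence
$$\cH_*(p;R)=H_*(X,X\setminus p;R)\cong H_*(X,X\setminus x;R),$$
and $p$ is not $R$-pure. Stabilize all other critical points by Lemma \ref{lem:stab}, and choose a Morse-Smale metric by Lemma \ref{lem:smale}. Theorem \ref{thm:MS}(4) shows that (3) fails.
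\end{proof}

\begin{corollary}
Suppose that the orders of the local groups are invertible in $R$, or that $X$ is a topological manifold with boundary. Then, for every Morse function and every metric, the orientable critical points freely generate a complex with homology $H_*(X;R)$. If $f$ is Morse-Smale, its differential is \eqref{eq:intro}.
\end{corollary}

For $R=\RR$ this contains the comparison theorem of \cite[Section 6]{CH}, by Remark \ref{rem:CH}. By \cite[Theorem A]{La}, the space $X$ is a manifold with boundary whenever the local groups are generated by elements whose fixed subspaces have codimension at most two. So the corollary applies over $\ZZ$ to all $2$-orbifolds, to orientable $3$-orbifolds, and to symmetric products of surfaces.

\section{Comparison with intersection homology}\label{sec:IH}
We return to Assumption \ref{ass:MS} and study the homology $HM_*(\bX,f)$ of the integral complex $CM_*(\bX,f)$, without assuming purity.

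\subsection{The normal index}
For $x\in W^+(q)$, let $\mathcal N_x$ be the normal space of $W^+(q)$ at $x$, taken in a chart. It is a representation of $G_x$.

\begin{definition}
The \emph{normal index} at $x$ is $\nu(x)=\dim\mathcal N_x-\dim\mathcal N_x^{G_x}$.
\end{definition}

In the chart at a critical point $p$ of index $k$, we have
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu(z)&=k-\dim(V_p^-)^{G_z}&&\text{for } z\in0\times B^+,\\
\nu(z)&\le k-\dim(V_p^-)^{G_z}&&\text{for } z\in B^-\times0.
\end{aligned}
\end{equation}
In the first case $\mathcal N_z\cong V_p^-$. In the second, transversality says that $V_p^-$ maps equivariantly onto $\mathcal N_z$.

Suppose that $\nu$ is constant on each stratum. A singular $i$-simplex is \emph{allowable} if the preimage of each stratum $\cS$ lies in its $(i-\nu(\cS))$-skeleton. Let $IC_*(X)\subset C_*(X)$ consist of the chains $c$ such that both $c$ and $\partial c$ are combinations of allowable simplices. Its homology $IH_*(X)$ is the intersection homology of Goresky and MacPherson \cite{GM}, in the singular form of King \cite{K}, for the perversity
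$$\bar p(\cS)=\operatorname{codim}\cS-\nu(\cS).$$
It is denoted by $I^{\bar p}H^{GM}_*(X)$ in \cite{Fr}, where arbitrary functions on the singular strata are allowed as perversities.

\begin{theorem}\label{thm:IH}
If $f$ is Morse-Smale and $\nu$ is constant on each stratum, then
$$HM_*(\bX,f)\cong IH_*(X).$$
In particular, the integral Morse homology of such a function depends only on $\nu$.
\end{theorem}

\subsection{Proof of the theorem}
We use the following facts from \cite[Chapter 4]{Fr}. On open subsets, $IH_*$ has long exact sequences of pairs, excision and Mayer-Vietoris sequences. It is invariant under stratum-preserving homotopies. If $c\Lambda$ is the open cone on a compact stratified space, with vertex $v$, then $IH_i(c\Lambda)=0$ for $i\ge\max(1,\nu(v)-1)$.

For an open set $A$, let $Q_*(A)$ be the homology of $C_*(A)/IC_*(A)$. It also has exact sequences of pairs and Mayer-Vietoris sequences.

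\begin{lemma}\label{lem:cone}
Let $x$ be a point of the stratum $\cS$.
\begin{enumerate}
\item $IH_i(X,X\setminus x)=0$ for $i<\dim\cS+\nu(x)$.
\item If $A=\widetilde A/G_x$ is a linear chart and $\widetilde A$ is star-shaped about the point over $x$, then $Q_i(A)=0$ for $i\ge\nu(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient of a small ball about $x$ has the form $\RR^{\dim\cS}\times c\Lambda$. By excision and suspension, the group in (1) is $IH_{i-\dim\cS}(c\Lambda,c\Lambda\setminus v)$. Allowable simplices of dimension less than $\nu(x)$ miss $v$, which proves (1).

For (2), radial contraction toward $x$ preserves the strata. By the argument of Lemma \ref{lem:filt}(1), we may therefore take $\widetilde A$ to be a small ball. The regular part of $A$ is connected, and any two allowable points are joined by a path whose interior is regular. Hence $IH_0(A)=H_0(A)=\ZZ$. As $A$ is contractible, $Q_0(A)=Q_1(A)=0$ and $Q_i(A)=IH_{i-1}(A)$ for $i\ge2$. Now apply the vanishing for cones.
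\end{proof}

\begin{lemma}\label{lem:IHlocal}
Let $k=\mu(p)$. Then $IH_i(Y_p,Y_p^\circ)=0$ for $i\ne k$, and the natural map $IH_k(Y_p,Y_p^\circ)\to\cH_k(p)$ is an isomorphism.
\end{lemma}
\begin{proof}
The stratum of $z\in0\times B^+$ has dimension $\dim(V_p^-)^{G_z}+\dim(V_p^+)^{G_z}$. By \eqref{eq:nu} and Lemma \ref{lem:cone}(1),
$$IH_i(X,X\setminus\pi(z))=0\quad\text{for } i<k+\dim(V_p^+)^{G_z}.$$
The proof of Lemma \ref{lem:pure} uses only exact sequences, excision and stratum-preserving homotopies. It therefore gives $IH_i(Y_p,Y_p^\circ)=0$ for $i<k$.

It remains to show that $Q_i(Y_p,Y_p^\circ)=0$ for $i\ge k$. This implies $IH_i(Y_p,Y_p^\circ)\cong\cH_i(p)$ for $i\ge k$, and Lemma \ref{lem:local}(1) then completes the proof. Since $\nu(p)\le k$, we have $Q_i(Y_p)=0$ for $i\ge k$. So it suffices to prove that
\begin{equation}\label{eq:Q}
Q_i(Y_p^\circ)=0\quad\text{for } i\ge k-1 .
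\end{equation}
For $k=0$ the set $Y_p^\circ$ is empty, so assume that $k>0$.

Let $P$ be the boundary of a $G_p$-invariant convex polytope about the origin of $V_p^-$, barycentrically subdivided until the action is regular \cite[III.1]{Br}. Radial projection of the first factor gives a map $Y_p^\circ\to P/G_p$. Cover $Y_p^\circ$ by the preimages of the open stars of the vertices. The nonempty $(a+1)$-fold intersections are the preimages $A_\sigma$ of the open stars of the $a$-simplices $\sigma$.

Let $\tilde\sigma$ be a lift of $\sigma$. Its stabilizer $H$ fixes it pointwise, so $\dim(V_p^-)^H\ge a+1$. Choose $z\in B^-\times0$ on the open ray through an interior point of $\tilde\sigma$. Then $G_z=H$, and
$$A_\sigma=\big((C\cap B^-)\times B^+\big)/H,$$
where $C$ is the union of the open rays through the open star of $\tilde\sigma$. This chart is star-shaped about $z$. By Lemma \ref{lem:cone}(2) and \eqref{eq:nu}, the group $Q_j(A_\sigma)$ can be nonzero only if
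$$j\le\nu(z)-1\le k-a-2 .$$
Thus the first page $\bigoplus_{\dim\sigma=a}Q_j(A_\sigma)$ of the Mayer-Vietoris spectral sequence vanishes for $a+j\ge k-1$. This proves \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IH}]
The flow preserves the strata, so Lemma \ref{lem:filt} holds for $IH_*$ with the same proof. Let $X_k=O_{\{\mu\le k\}}$ as before. By Lemma \ref{lem:IHlocal}, the group $IH_*(X_k,X_{k-1})$ is concentrated in degree $k$. The usual argument for cellular homology shows that the groups $IH_k(X_k,X_{k-1})$, with their connecting homomorphisms, form a complex computing $IH_*(X)$.

By the same lemma, the inclusion $IC_*\subset C_*$ maps this complex isomorphically onto the complex of the groups $H_k(X_k,X_{k-1})$. The latter was identified with $CM_*(\bX,f)$ in the proof of Theorem \ref{thm:MS}(1).
\end{proof}

\begin{example}
For a stable function $\nu=0$, all chains are allowable, and we recover Corollary \ref{cor:BL}. If $-f$ is stable, then $\nu(\cS)=\operatorname{codim}\cS$, and we get intersection homology of perversity zero.

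If the singular points of $\bX$ are isolated, then each of them is critical and has $\nu(x)=\mu(x)$. Theorem \ref{thm:IH} then applies to every Morse-Smale function, and $HM_*(\bX,f)$ depends only on the indices at the singular points.

For instance, let $\ZZ/m$ act on $S^4\subset\RR\times\mathbb C^2$ by scalars on $\mathbb C^2$, where $m\ge2$. Then $X$ is the suspension of a lens space, and a stable function has $HM_2=H_2(X)=\ZZ/m$. The height function has only two critical points, and so has $HM_2=0$. Its maximum is not $\ZZ$-pure. In the complex of Theorem \ref{thm:main}, this point contributes an additional summand $\ZZ\xrightarrow{\,m\,}\ZZ$ in degrees $3$ and $2$, which restores the torsion.
\end{example}

\end{document}
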